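\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Tight Approximation Bounds for Advertising Information Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who knows the state of the world can release a free signal before posting a price for the state itself. Zheng and Chen proved that, with buyers of several types, the optimal revenue is NP-hard to approximate within any constant. They asked for the best possible approximation, and whether the problem stays hard under a common prior. We answer both questions. Let $m$ be the number of types and $L$ the input length.
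\begin{enumerate}
\item For every $\delta>0$, the ratio $1+\delta m/\log L$ is achievable in polynomial time. Under the randomized Exponential Time Hypothesis, no polynomial-time algorithm achieves $1+o(m/\log L)$, even with a common prior. The ratio $m^{1-\varepsilon}$ is NP-hard to achieve with a common prior and only two actions.
\item With a common prior and equally likely types, a seller who does not advertise is within a factor $1+\ln m$ of optimal. The ratio $(1-\varepsilon)\ln m$ is NP-hard to achieve, again with two actions.
\end{enumerate}
We also give a multiplicative FPTAS for any constant number of states, and the exact support bound for optimal posteriors when there is one type.
\end{abstract}

\section{Introduction}

Sellers of information often give some of it away. A forecaster may announce that next month will be drier than usual, and then charge farmers for the detailed forecast. The announcement is part of the product, so it leaves less to sell. It also changes the farmers' beliefs, and it can make some of them willing to pay more.

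Zheng and Chen~\cite{ZC} introduced a model of this trade-off. The seller commits to a public signal about the state and to a price for each realization of the signal. Every buyer updates a personal belief, called his type, and buys the state if it is worth the price. For a single type they reduced the problem to a convex program. For several types they proved that no constant approximation is possible unless $\mathrm{P}=\mathrm{NP}$, and they gave an additive approximation scheme for instances with few possible sets of purchasing types.

Their paper leaves open how well the general problem can be approximated. Their reduction also uses beliefs that are inconsistent with the true distribution, and they ask whether a common prior makes the problem easier. We study these two questions.

\subsection{Our Results}

Write $m$ for the number of types and $L$ for the input length. A simple algorithm splits the types into groups of size $O(\log L)$, optimizes for each group by brute force, and keeps the best result. Our main theorem says that this cannot be improved by more than a constant factor.

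\begin{theorem}[Informal]
Under the randomized Exponential Time Hypothesis, the best ratio achievable in polynomial time is of order $1+m/\log L$. The lower bound holds even with a common prior.
\end{theorem}

As a function of $m$ alone, the ratio $O(m/\log m)$ is achievable and $o(m/(\log m\log\log m))$ is not. We do not close this $\log\log m$ gap. Assuming only $\mathrm{P}\ne\mathrm{NP}$, we get the optimal exponent for the simplest decision problems.

\begin{theorem}[Informal]
With a common prior and two actions, it is NP-hard to achieve the ratio $m^{1-\varepsilon}$.
\end{theorem}

The common prior does matter when no type is very rare.

\begin{theorem}[Informal]
Suppose that the types are equally likely. With a common prior, the best ratio achievable in polynomial time is $(1\pm o(1))\ln m$ unless $\mathrm{P}=\mathrm{NP}$, and it is achieved by not advertising. Without a common prior, the lower bound of order $m/\log L$ still holds.
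\end{theorem}

The same reduction shows that a small constant \emph{additive} error is NP-hard to achieve. So the scheme of~\cite{ZC} does not extend to all instances.

Finally, we sharpen two positive results of~\cite{ZC} by short arguments. Their additive scheme covers two states or logarithmically many types. We give a multiplicative FPTAS for any constant number of states or logarithmically many types. For one type and action set $A$, we lower their bound on the support of the posteriors from $2|A|$ to $|A|+1$, which is tight.

\subsection{Related Work}

To our knowledge, the bounds of~\cite{ZC} are the best previously known for this problem. Other work on selling information lets the seller use menus or several rounds of interaction~\cite{BKP,BBS,CV}, or imposes arbitrage-freeness on a menu~\cite{WJFLR}. Signaling before a posted price for an ordinary good is studied in~\cite{CRMG}. The single-type problem is an instance of persuasion with heterogeneous priors~\cite{AC}.

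Our reductions borrow from the hardness of item pricing. Geometrically spaced scales, the ordered matchings that they force, and the use of graph products and dispersers to keep those matchings small come from Briest~\cite{Briest} and from Chalermsook, Laekhanukit and Nanongkai~\cite{CLN1,CLN2}. Gap amplification by dispersers goes back to~\cite{Z96}. The difficulty specific to our problem is that all types share one utility function, and under a common prior the seller can earn money from any probability mass that we use to constrain her.

The main theorem also relies on the recent near-logarithmic gap for parameterized set cover, due to Guruswami and Ren~\cite{GR}; see also Lin and Zheng~\cite{LZ}. Lemma~\ref{lem:hitting} is the hashing reduction of~\cite{GR}, restated for 3SAT with the parameters that we need. On the algorithmic side, the linear program is that of~\cite{ZC}, splitting into logarithmic groups is a standard device~\cite{Hall}, and so is the logarithmic guarantee of a single price~\cite{GHK}.

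\section{Model}

We use the model of~\cite{ZC}. There is a set $\Omega$ of $n$ states, a finite set $A$ of actions, and a utility function $u:\Omega\times A\to[0,1]$. There is a set $\Theta$ of $m$ types, each of which is a belief over $\Omega$ with full support. The state and the type are drawn from a joint distribution $\mu(\omega,\theta)$. All data are rational and listed explicitly, with total length $L$. We write $\log$ for $\log_2$, and for a nonnegative vector $x$ we write $x(F)=\sum_{\omega\in F}x_\omega$ and $|x|$ for the sum of all entries.

The regret of an action is $\ell(\omega,a)=\max_{a'}u(\omega,a')-u(\omega,a)$. A buyer with belief $\eta$ values the state at his cost of uncertainty $C(\eta)=\min_a\sum_\omega\eta_\omega\ell(\omega,a)$.

\begin{definition}
An advertising rule is a finite family of pairs $(x^s,p_s)$, where the $x^s\in\mathbb{R}_{\ge0}^\Omega$ are nonzero vectors with $\sum_s x^s=\one$, and $p_s\ge0$. In state $\omega$ the seller sends signal $s$ with probability $x^s_\omega$ and offers the state at price $p_s$.
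\end{definition}

\paragraph{Buyer strategy.} After a signal $(x,p)$, the posterior of type $\theta$ is proportional to $(\theta_\omega x_\omega)_\omega$. He buys if its cost of uncertainty is at least $p$, that is, if
\begin{equation}\label{eq:buy}
\sum_\omega\theta_\omega x_\omega\,(\ell(\omega,a)-p)\ge0\quad\text{for all }a\in A.
\end{equation}
For $\Lambda\subseteq\Theta$, let $\cK(p,\Lambda)$ be the cone of vectors $x\ge0$ that satisfy \eqref{eq:buy} for all $\theta\in\Lambda$.

\paragraph{Mechanism design problem.} A type $\theta$ that buys after $(x,p)$ contributes $p\sum_\omega\mu(\omega,\theta)x_\omega$ to the revenue. We call this its \emph{payment}. The revenue is the sum of the payments over types and signals, and $\OPT$ is its supremum. An algorithm has ratio $\rho$ if it outputs a rule with revenue at least $\OPT/\rho$, with probability at least $2/3$ if it is randomized.

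\paragraph{Common prior.} An instance has a common prior if $\mu(\omega,\theta)=\lambda_\theta\theta_\omega$, where $\lambda_\theta>0$ is the probability of type $\theta$. We specify such an instance by positive vectors $\nu_1,\dots,\nu_m\in\mathbb{R}^\Omega$, no two of them proportional. We set $\theta_i=\nu_i/|\nu_i|$ and $\mu(\omega,\theta_i)=\nu_i(\omega)/Z$ with $Z=\sum_i|\nu_i|$. In the reductions we measure revenue in units of $1/Z$. Then type $i$ buys if and only if
\begin{equation}\label{eq:cp}
p\,\nu_i\cdot x\le\min_a\sum_\omega\nu_i(\omega)\ell(\omega,a)x_\omega,
\end{equation}
and its payment is the left-hand side.

\section{Single Buyer Type}

For one type, exact optimization is NP-hard~\cite{ZC}, and Theorem~\ref{thm:fptas} below gives a multiplicative FPTAS. Here we determine how many states an optimal signal must leave possible.

\begin{theorem}\label{thm:support}
If $m=1$, some optimal rule has at most $n$ signals, and each of its posteriors has at most $|A|+1$ nonzero entries. For every $|A|\ge2$ the bound $|A|+1$ is tight.
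\end{theorem}

The idea is to fix the price of a signal and split the signal into extreme rays of the cone $\cK(p,\Theta)$. The proof is in Appendix~\ref{app:support}.

\section{General Problem}

\subsection{Hardness of General Problem}

The randomized Exponential Time Hypothesis (rETH; cf.~\cite{IP}) states that, for some $\delta_0>0$, no bounded-error algorithm decides 3SAT on $N$ variables in time $O(2^{\delta_0N})$.

\begin{theorem}\label{thm:main}
Assume rETH. For every $c$ there is $\delta>0$ such that no randomized algorithm with running time $O(L^c)$ has ratio
\[
1+\frac{\delta m}{\log L}\qquad\text{or}\qquad 1+\frac{\delta m}{\log m\,\log\log m}.
\]
This holds for utilities in $\{0,1\}$ and under either of the following restrictions: (i) there is a common prior; (ii) $\mu$ is uniform on $\Omega\times\Theta$.
\end{theorem}

We reduce from hitting set. A hitting set for a family $\cQ$ is a set that meets every member of $\cQ$. The following gap is proved in Appendix~\ref{app:hitting}.

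\begin{lemma}[after~\cite{GR}]\label{lem:hitting}
Fix $g\ge3$ and let $\kappa=\binom g3$. For a 3SAT formula on $N$ variables, put $b=\lceil N/g\rceil$ and $h=\lfloor b/\log b\rfloor$. If $b$ is large enough in terms of $g$, one can construct a set $X$ with $|X|=\kappa2^{3b}$ and a nonempty family $\cQ$ of subsets of $X$ such that:
\begin{itemize}
\item if the formula is satisfiable, $\cQ$ has a hitting set of size at most $\kappa$;
\item otherwise every hitting set has more than $h$ elements.
\end{itemize}
The construction takes time $2^{O(b)}$, where the constant in the exponent does not depend on $g$.
\end{lemma}

\paragraph{The instance.} Take $(X,\cQ)$ and nonempty sets $F_1,\dots,F_m\subseteq X$. The states are $\Omega=X\cup\{0\}$. There is one action for each $Q\in\cQ\cup\{\{0\}\}$, with $u(\omega,Q)=\one[\omega\notin Q]$. Every state has an action of utility $1$, so $\ell(\omega,Q)=\one[\omega\in Q]$. Let
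\[
B=2m^2n^2,\qquad t_i=B^i,\qquad \nu_i(\omega)=1+t_i\one[\omega\in F_i].
\]
These vectors are distinct and agree at state $0$, so no two are proportional. By~\eqref{eq:cp}, type $i$ buys if and only if its payment $p|x|+p\,t_i\,x(F_i)$ is at most $x_0$ and at most $x(Q)+t_i\,x(Q\cap F_i)$ for every $Q\in\cQ$.

The actions push the signal toward a hitting set, and the large mass on $F_i$ pushes it away from $F_i$. The seller can also try to earn money from the large masses themselves. Since the scales $t_i$ are far apart, this works for only a few types at once.

Call $F_1,\dots,F_m$ \emph{$(r,h)$-dispersing} if the union of any $r$ of them misses fewer than $h$ elements of $X$.

\begin{lemma}\label{lem:embed}
(a) If $T$ is a hitting set, then $\OPT\ge|\{i:F_i\cap T=\emptyset\}|$.

(b) If every hitting set has at least $h$ elements and the $F_i$ are $(r,h)$-dispersing, then $\OPT\le r+h+1$.
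\end{lemma}

\begin{proof}
(a) Send the indicator vector of $T\cup\{0\}$ with price $1/(|T|+1)$, and put the remaining states in a second signal. Every type with $F_i\cap T=\emptyset$ buys and pays $1$.

(b) We show that any signal $(x,p)$ earns at most $(r+h)x_0+|x|/n$. This suffices, because $\sum_sx^s_0=1$ and $\sum_s|x^s|=n$. Each type pays at most $x_0$, so assume $x_0>0$. Let $\beta=n/B=1/(2m^2n)$. Call a type that buys \emph{heavy} if $p\,t_i\,x(F_i)\ge\beta x_0$, and \emph{light} otherwise.

Let $i_1<i_2<\cdots$ be the heavy types. Choose $\xi_j\in F_{i_j}$ with $p\,t_{i_j}x_{\xi_j}>\beta x_0/n$. For $k>j$ we have $p\,t_{i_k}x_{\xi_j}>B\beta x_0/n=x_0$. Since $i_k$ buys, $\xi_j\notin F_{i_k}$. In particular the $\xi_j$ are distinct. If there were $r+h$ heavy types, the sets of the last $r$ would all miss $\xi_1,\dots,\xi_h$, which is impossible. So the heavy types pay at most $(r+h-1)x_0$ in total. There are now three cases.

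\emph{Case 1: every light type pays less than $x_0/m$.} Then the light types pay at most $x_0$ in total.

\emph{Case 2: $p\le1/(mn)$.} Each light type pays at most $|x|/(mn)+\beta x_0$. Together they pay at most $|x|/n+x_0$.

\emph{Case 3: $p>1/(mn)$, and some light type $i$ pays at least $x_0/m$.} Here $t_i\,x(F_i)<\beta x_0/p<x_0/(2m)$. Since $i$ buys, $x(Q)>x_0/(2m)$ for every $Q\in\cQ$. Hence
\[
T=\{\xi\in X:x_\xi\ge x_0/(2mn)\}
\]
is a hitting set, and $|T|\ge h$. If $\xi\in F_j\cap T$, then $p\,t_jx_\xi>Bx_0/(2m^2n^2)=x_0$, so type $j$ does not buy. Thus the sets of all the types that buy miss $T$. There are fewer than $r$ such types, and the signal earns less than $rx_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $g$, to be chosen below, and apply Lemma~\ref{lem:hitting}. All estimates are for $b$ large in terms of $g$. Let $m=2^{\lfloor h/4\rfloor}$ and $r=4\lceil\log|X|\rceil$. Choose $F_1,\dots,F_m$ independently and uniformly among the subsets of $X$. They are all nonempty with probability $1-o(1)$; if one is empty, we stop. They fail to be $(r,h)$-dispersing with probability at most
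\[
m^r|X|^h2^{-rh}\le2^{-rh/2}=o(1).
\]
A fixed set of at most $\kappa$ elements is missed by each $F_i$ with probability at least $2^{-\kappa}$. By Chebyshev's inequality and Lemma~\ref{lem:embed}, with probability $1-o(1)$,
\begin{align*}
\OPT&\ge2^{-\kappa-1}m&&\text{if the formula is satisfiable},\\
\OPT&\le r+h+1\le15b&&\text{if it is not.}
\end{align*}

Each $t_i$ has $O(mb)$ bits, so $2^{3b}\le L\le2^{O(b)}$ with a constant independent of $g$. Also $\log m\,\log\log m=(1/4+o(1))b$. Hence both ratios in the theorem are at most $6\delta m/b$. Take $\delta=2^{-\kappa}/200$. On a satisfiable formula, an algorithm with either ratio returns a rule of revenue at least $2^{-\kappa-1}b/(6\delta)>15b$. Evaluating that rule therefore decides 3SAT with bounded error. The total time is $2^{C_1b}$, where $C_1$ depends on $c$ but not on $g$. Choosing $g>2C_1/\delta_0$ contradicts rETH. This proves the theorem under (i).

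For (ii), keep the beliefs and utilities, make $\mu$ uniform, and measure revenue in units of $1/(mn)$. Purchase decisions do not change. A type that buys now pays $p|x|\le p\,\nu_i\cdot x$, so Lemma~\ref{lem:embed}(b) still holds. In Lemma~\ref{lem:embed}(a) the types that we counted still pay $1$. The rest of the proof is the same.
\end{proof}

\subsection{Hardness with Two Actions}

The instances above have many actions. Two are enough for the optimal exponent.

\begin{theorem}\label{thm:two}
For every $\varepsilon>0$, it is NP-hard to achieve the ratio $(m+n)^{1-\varepsilon}$, even with a common prior and $|A|=2$.
\end{theorem}

With two actions, we can make a type buy only when the signal contains one of its designated states and avoids the states that conflict with it. This encodes independent set. The revenue that the seller can collect from the conflicting states is bounded by the number of vertices, and a graph product makes this negligible. The proof is in Appendices~\ref{app:tests} and~\ref{app:two}.

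\subsection{Approximation Algorithms}

For $\Theta'\subseteq\Theta$, let $\OPT(\Theta')$ be the optimum when only payments from $\Theta'$ are counted.

\begin{theorem}\label{thm:fptas}
For $\Theta'\subseteq\Theta$ and $\varepsilon\in(0,1)$, a rule that earns at least $(1-\varepsilon)\OPT(\Theta')$ can be found in time $\poly(L,1/\varepsilon,2^{|\Theta'|})$. Such a rule can also be found in time $\poly(L^n,1/\varepsilon)$.
\end{theorem}

The proof, in Appendix~\ref{app:fptas}, uses a geometric grid of prices and the extreme rays of the cones $\cK(p,\Lambda)$. The next corollary matches Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:alg}
For every $\delta\in(0,1)$ there is a deterministic polynomial-time algorithm with ratio $1+\delta m/\log L$.
\end{corollary}

\begin{proof}
Let $k=\lceil(4/\delta)\log L\rceil$. If $m\le k$, apply Theorem~\ref{thm:fptas} to $\Theta$ with $\varepsilon$ of order $\delta/\log L$. Otherwise split $\Theta$ into at most $2m/k$ groups of size at most $k$, apply the theorem to each group with $\varepsilon=1/2$, and output the best rule. Since $\OPT$ is at most the sum of the optima of the groups, the ratio is at most $4m/k\le\delta m/\log L$.
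\end{proof}

\section{Common Prior without Rare Types}

The common-prior instances above contain types of extremely small probability. The following bound shows that this is necessary. Let $H_m=\sum_{j\le m}1/j$.

\begin{proposition}\label{prop:noad}
With a common prior, the best single price without advertising has ratio $1+\ln(1/\min_\theta\lambda_\theta)$. If the types are equally likely, it has ratio $H_m$.
\end{proposition}

\begin{proof}
Summing \eqref{eq:cp} over signals shows that type $\theta$ pays at most $\lambda_\theta C(\theta)$. Order the types so that $C(\theta_1)\ge\dots\ge C(\theta_m)$, and let $q_j=\lambda_1+\dots+\lambda_j$. Without advertising the seller can earn $\rho=\max_jq_jC(\theta_j)$. So $\OPT\le\rho\sum_j\lambda_j/q_j$. The sum equals $H_m$ for equal probabilities. In general it is at most $1+\sum_{j\ge2}\ln(q_j/q_{j-1})=1+\ln(1/\lambda_1)$.
\end{proof}

No efficient algorithm improves on this, even in the leading constant.

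\begin{theorem}\label{thm:log}
Consider instances with a common prior, equally likely types and $|A|=2$.

(a) For every $\varepsilon>0$, it is NP-hard to achieve the ratio $(1-\varepsilon)\ln m$.

(b) There is $\varepsilon_0>0$ such that it is NP-hard to find a rule with revenue at least $\OPT-\varepsilon_0$.
\end{theorem}

We reduce from Label Cover and create groups of types whose values are proportional to $1,\frac12,\frac13,\dots$. A satisfying labeling gives a signal that equalizes the values in almost every group, so the seller extracts almost all of them. If no good labeling exists, every signal leaves the values spread out in almost every group. The proof is in Appendix~\ref{app:log}.

\section{Conclusion and Future Work}

We have determined the order of the best polynomial-time ratio for advertising information products, and its leading constant for a common prior with equally likely types. Some questions remain.
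\begin{itemize}
\item Our lower bound of order $m/\log L$ uses instances with $\log L=\Theta(\log m\log\log m)$. Does it hold when $L=\poly(m)$? The same proof would give this if Lemma~\ref{lem:hitting} held with $h$ linear in $b$. That is the gap left for parameterized set cover in~\cite{GR,LZ}.
\item Does Theorem~\ref{thm:main} hold with two actions, or under the deterministic Exponential Time Hypothesis? For the latter, explicit dispersing sets with our parameters would suffice.
\item What is the smallest additive error achievable in polynomial time?
\end{itemize}

\appendix

\section{Single Buyer Type}

\subsection{Proof of Theorem~\ref{thm:support}}\label{app:support}

An optimal rule exists~\cite[Lemma 3.1]{ZC}, and we may assume that each price equals the buyer's value, so that $x^s\in\cK(p_s,\Theta)$. Write each $x^s$ as a sum of vectors on extreme rays of this cone, and send them as separate signals with price $p_s$. The revenue is unchanged. An extreme ray satisfies $n-1$ linearly independent constraints with equality, and at most $|A|$ of them come from~\eqref{eq:buy}. So it has at most $|A|+1$ nonzero coordinates. Choosing the multiples of these rays is a linear program with $n$ equality constraints, and a basic optimal solution uses at most $n$ signals.

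For tightness, let $k\ge2$, $A=\{1,\dots,k\}$ and $\Omega=A\cup\{0\}$, with $u(\omega,a)=\one[\omega\in\{0,a\}]$. Let $\theta$ be uniform, and let $\mu$ put mass $1/2$ on state $0$ and $1/(2k)$ on each other state. By~\cite[Proposition 3.1]{ZC}, the revenue at the best prices is the mean of $R(\eta)C(\eta)$ over a distribution of posteriors with mean $\theta$, where $R(\eta)=\sum_\omega\mu_\omega\eta_\omega/\theta_\omega$. Put $t=1-\eta_0$ and $\gamma=1-1/k$. Then $C(\eta)\le\gamma t$, with equality only if $\eta_1=\dots=\eta_k$, and $R(\eta)=\frac{k+1}2(1-\gamma t)$. The function $t(1-\gamma t)$ is strictly concave. By Jensen's inequality, a rule is optimal only if all its posteriors equal $\theta$, which has $k+1$ nonzero entries. \qed

\section{General Problem}

\subsection{Proof of Lemma~\ref{lem:hitting}}\label{app:hitting}

After adding dummy variables, split the variables into $g$ blocks of size $b$. Identify the assignments to a block with the integers in $[0,2^b)$. Let $X$ consist of the pairs $(I,a)$, where $I$ is a set of three blocks and $a=(a_j)_{j\in I}$ is an assignment to them. Call $(I,a)$ \emph{good} if it satisfies every clause whose variables lie in $I$.

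For a prime $q\le b^4$, a \emph{pattern} is a pair $(I,z)$ with $z\in\mathbb{Z}_q^I$. The pattern of $(I,a)$ is $(I,a\bmod q)$. A set $\Gamma$ of patterns is \emph{complete} if there is $z\in\mathbb{Z}_q^g$ with $(I,z|_I)\in\Gamma$ for all $I$. For every prime $q\le b^4$ and every incomplete $\Gamma$ with $|\Gamma|\le h$, put into $\cQ$ the set
\[
Q_{q,\Gamma}=\{\text{good elements whose pattern is not in }\Gamma\}.
\]
The choice $\Gamma=\emptyset$ shows that $\cQ$ is nonempty. For large $b$ there are at most $b^{13}$ patterns for each $q$, and hence at most $(b^{13}+1)^h\le2^{14b}$ sets $\Gamma$. Completeness can be tested in time $b^{O(g)}$. This gives the time bound.

A satisfying assignment restricts to $\kappa$ good elements. Their patterns form a complete set, so they do not all lie in an incomplete $\Gamma$. These elements therefore form a hitting set.

Conversely, let $T$ be a hitting set with $|T|\le h$. We may assume that its elements are good. At most $3h$ distinct integers occur in $T$ as block assignments. The product of their pairwise differences is less than $2^{5h^2b}$, so it has fewer than $5b^3$ prime divisors. For large $b$ there are more than $5b^3$ primes below $b^4$. So for some prime $q\le b^4$ these integers are distinct modulo $q$.

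Let $\Gamma$ be the set of patterns of $T$ for this $q$. It must be complete, since otherwise $T$ would miss $Q_{q,\Gamma}$. Take $z$ as in the definition, and for each $I$ take an element of $T$ with pattern $(I,z|_I)$. Whenever two of these elements share a block, their assignments to it are congruent modulo $q$, and hence equal. They define one assignment to all the variables. Every clause lies within some $I$, so this assignment satisfies the formula. \qed

\subsection{A Reduction with Two Actions}\label{app:tests}

A \emph{test system} consists of a finite set $X$, a finite set $W$ of \emph{witnesses} $\omega$ with sets $\tau_\omega\subseteq X$, and a finite set $\cC$ of \emph{tests}. Each test $c$ has a nonempty set $P_c\subseteq W$ and a set $F_c\subseteq X$. The sets $P_c$ are pairwise disjoint. A set $T\subseteq X$ \emph{passes} $c$ if $T\cap F_c=\emptyset$ and $\tau_\omega\subseteq T$ for some $\omega\in P_c$. Write $b_c(\omega)=|\tau_\omega\cap F_c|$ and $\Pi=\max_c|P_c|$.

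Fix $\zeta\in(0,1/2]$ and let $K=\lceil\Pi/\zeta\rceil\ge2$. The states are $\Omega=W\cup\{0\}$. The first action has regret $1$ in state $0$ and regret $0$ on $W$. The second has regret $0$ in state $0$ and regret $\zeta$ on $W$. The utility is one minus the regret. Each type $i$ is given a test $c(i)$, a weight $w_i>0$, and a positive integer multiple $t_i$ of $K$. We set
\[
\nu_i(0)=w_i,\qquad
\nu_i(\omega)=\frac{w_i}{\zeta}\Big(\one[\omega\in P_{c(i)}]+t_i\,b_{c(i)}(\omega)+\frac{\zeta}{|W|}\Big)\quad(\omega\in W).
\]
Types with different tests have different beliefs, as one sees by reducing the first two terms modulo $K$. Types with the same test $c$ and different $t_i$ have different beliefs if $b_c\ne0$. Define
\[
V=\max_{T\subseteq X}\sum_{i:\,T\text{ passes }c(i)}w_i,\qquad
D=\sup_{y\in\mathbb{R}^W_{\ge0}}\sum_iw_i\,f(t_i\,b_{c(i)}\cdot y),
\]
where $f(z)=z\,\one[z\le1]$.

\begin{lemma}\label{lem:tests}
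$V\le\OPT\le V+D+3\zeta\sum_iw_i$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cp}, type $i$ buys if and only if
\begin{equation}\label{eq:two}
p\,\nu_i\cdot x\le\min\Big\{w_ix_0,\ \zeta\sum_{\omega\in W}\nu_i(\omega)x_\omega\Big\}.
\end{equation}

For the lower bound, let $T$ pass $k$ tests. For each of them choose $\omega_c\in P_c$ with $\tau_{\omega_c}\subseteq T$. Let $x$ be the indicator vector of these witnesses and state $0$, and let $p=\zeta/(\zeta+1+k\zeta/|W|)$. The other states go into a second signal. If $T$ passes $c(i)$, then $b_{c(i)}$ vanishes on all the chosen witnesses. So $\sum_{\omega\in W}\nu_i(\omega)x_\omega=(w_i/\zeta)(1+k\zeta/|W|)$, and both sides of~\eqref{eq:two} equal $w_i$.

For the upper bound, consider a signal with positive revenue. By~\eqref{eq:two}, $x_0>0$ and $p\le\zeta$. Put $y_\omega=px_\omega/(\zeta x_0)$ for $\omega\in W$. A type $i$ with test $c$ that buys pays
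\begin{equation}\label{eq:pay}
w_ix_0\Big(p+y(P_c)+t_i\,b_c\cdot y+\frac{\zeta|y|}{|W|}\Big),
\end{equation}
and the expression in parentheses is at most $1$. Let $T$ be the union of the sets $\tau_\omega$ with $y_\omega>1/K$. Since $t_i\ge K$ and $t_i\,b_c\cdot y\le1$, we have $T\cap F_c=\emptyset$. So either $T$ passes $c$, or $y_\omega\le1/K$ on all of $P_c$. In both cases $y(P_c)\le\one[T\text{ passes }c]+\zeta$. Also $x_0|y|\le x(W)$. Summing \eqref{eq:pay} over the types that buy, the signal earns at most
\[
x_0(V+D)+\zeta\Big(2x_0+\frac{x(W)}{|W|}\Big)\sum_iw_i.
\]
Now sum over the signals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

We use the following theorem of H{\aa}stad~\cite{Has} and Zuckerman~\cite{Z07}. For every fixed $d\ge3$, it is NP-hard to distinguish $N$-vertex graphs with independence number $\alpha\ge N^{1-1/d}$ from those with $\alpha\le N^{1/d}$.

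Fix an integer $d\ge3$ with $d>2/\varepsilon$. Let $X$ be the vertex set of the graph, and let $\cC=W=X^d$. For $c=(v_1,\dots,v_d)$, let $P_c=\{c\}$, let $\tau_c=\{v_1,\dots,v_d\}$, and let $F_c$ be the union of the neighborhoods of $v_1,\dots,v_d$. A set $T$ passes $c$ exactly when every $v_j$ is an isolated vertex of the subgraph induced by $T$. So the largest number of tests passed is $\alpha^d$.

Create one type for each test, so that $m=N^d$ and $n=m+1$. Set $\zeta=1/m$, $w_i=1$ and $t_i=2^iK$. The instance has polynomial size, and $V=\alpha^d$.

To bound $D$, fix $y$ and let $Y_\xi=\sum_{\omega:\,\xi\in\tau_\omega}y_\omega$ for $\xi\in X$. Then $b_c\cdot y=\sum_{\xi\in F_c}Y_\xi$. The function $f$ is subadditive on nonnegative numbers, so
\[
\sum_if(t_i\,b_{c(i)}\cdot y)\le\sum_{\xi\in X}\sum_if(2^iKY_\xi)\le2N,
\]
because each inner sum is a geometric series whose largest term is at most $1$.

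Lemma~\ref{lem:tests} gives $\alpha^d\le\OPT\le\alpha^d+2N+3$. Thus it is NP-hard to distinguish $\OPT\ge N^{d-1}$ from $\OPT\le3N+3$. The quotient is at least $N^{d-2}/6$, which exceeds $(m+n)^{1-\varepsilon}$ for large $N$. \qed

\subsection{Proof of Theorem~\ref{thm:fptas}}\label{app:fptas}

We may assume that $1/\varepsilon$ is an integer. Let $c_0=\min_\theta C(\theta)$. If $c_0=0$, then by full support some action has zero regret in every state, and $\OPT=0$. Otherwise $c_0\ge2^{-\poly(L)}$. Selling to everyone at price $c_0$ shows that $\OPT(\Theta')\ge c_0\,\mu(\Theta')$, where $\mu(\Theta')$ is the probability of $\Theta'$.

Let $P$ be the set of powers of $1-\varepsilon/2$ in $[\varepsilon c_0/4,1]$. It has size $\poly(L,1/\varepsilon)$. In any rule, the prices below $\varepsilon c_0/2$ earn at most $(\varepsilon/2)\OPT(\Theta')$ from $\Theta'$, and the prices above $1$ earn nothing. Rounding each other price down to $P$ loses no buyer and at most an $\varepsilon/2$ fraction of each payment. So it suffices to optimize over rules with prices in $P$.

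Following~\cite{ZC}, take a vector variable $x^{p,\Lambda}\in\cK(p,\Lambda)$ for every $p\in P$ and $\Lambda\subseteq\Theta'$, and solve
\[
\max\ \sum_{p,\Lambda}p\sum_{\theta\in\Lambda}\sum_\omega\mu(\omega,\theta)x^{p,\Lambda}_\omega
\qquad\text{subject to}\qquad\sum_{p,\Lambda}x^{p,\Lambda}=\one.
\]
A rule with prices in $P$ gives a feasible solution of the same value: add up the signals that have the same price and the same set of buyers in $\Theta'$. Conversely, a feasible solution is a rule that earns at least its objective value. This proves the first time bound.

For the second, fix $p$ and consider the at most $m|A|+n$ hyperplanes given by~\eqref{eq:buy} and by $x_\omega=0$. Every extreme ray of every cone $\cK(p,\Lambda)$ lies on a line that is the intersection of $n-1$ of them. Enumerate the at most $(m|A|+n)^{n-1}$ such lines, and keep a nonzero nonnegative vector $v$ on each line that has one. Solve the linear program that chooses multiples $z_{p,v}\ge0$ with $\sum z_{p,v}v=\one$ to maximize the revenue from $\Theta'$. This revenue is linear in $z$, because scaling a signal does not change who buys. Splitting each $x^{p,\Lambda}$ into extreme rays shows that the optimum is at least that of the first program. \qed

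\section{Common Prior without Rare Types}

\subsection{Proof of Theorem~\ref{thm:log}}\label{app:log}

A Label Cover instance is a bipartite multigraph $(U,U',E)$ with an alphabet $\Sigma$ and a possibly partial map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling satisfies $e=(u,v)\in U\times U'$ if $\pi_e$ sends the label of $u$ to the label of $v$. The value is the largest fraction of edges that a labeling satisfies.

\begin{fact}\label{fact:lc}
It is NP-hard to distinguish value $1$ from value at most $\rho$ in each of the following settings:
\begin{enumerate}
\item $\rho=(\log N)^{-3}$, for instances of size $N$ with $|\Sigma|\le N$~\cite{DS};
\item $\rho>0$ is any constant, and $|\Sigma|$ and all degrees are bounded by a constant depending on $\rho$~\cite{Raz,Feige}.
\end{enumerate}
\end{fact}

\paragraph{The test system.} Fix a prime $q$ and identify $\Sigma$ with a subset of $\mathbb{F}_q^k$, with $k$ minimal. The tests are the pairs $c=(e,\varphi)$, where $e=(u,v)$ is an edge and $\varphi:\mathbb{F}_q^k\to\mathbb{F}_q$ is an affine map. Let $X=U'\times\Sigma$ and $F_c=\{(v,\sigma):\varphi(\sigma)=0\}$. The set $P_c$ has a witness $(c,\sigma)$ for each label $\sigma$ at which all the maps of the edges at $u$ are defined. (If there is no such label, the value is below $1$ and we stop.) Its set is
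\[
\tau_{(c,\sigma)}=\{(v',\pi_{e'}(\sigma)):e'=(u,v')\in E\}.
\]

If the value is $1$, let $T$ consist of the pairs (vertex, label) of a satisfying labeling on $U'$. It passes a $1-1/q$ fraction of the tests.

Suppose that the value is at most $\rho$. We claim that every $T$ passes at most a $2\sqrt{q\rho}$ fraction of the tests. Let $T_v=\{\sigma:(v,\sigma)\in T\}$ and $\Delta=\sqrt{q/\rho}$. Call $u$ \emph{covered} if $T$ contains the set of a witness with some label $\sigma_u$ for a test at $u$. Label each covered $u$ by $\sigma_u$, and label each $v$ by a uniformly random element of $T_v$ when there is one. An edge with $u$ covered and $|T_v|\le\Delta$ is satisfied with probability at least $1/\Delta$. So such edges form at most a $\Delta\rho$ fraction of $E$. If $|T_v|>\Delta$, then the values of a random $\varphi$ on $T_v$ are uniform and pairwise independent. By Chebyshev's inequality, none of them is zero with probability at most $q/\Delta$. The fraction passed is therefore at most $\Delta\rho+q/\Delta=2\sqrt{q\rho}$.

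We now pad the system. Let $M=1+\max_c|b_c|$. Add $M$ new elements to $X$, and add one witness that belongs to no $P_c$ and whose set consists of the new elements. Add $M-|b_c|$ of the new elements to each $F_c$. The two bounds on the fraction passed still hold, and now $|b_c|=M$ for every $c$.

\paragraph{The types.} For an integer $J$, create a type $(c,j)$ for each test $c$ and each $j\le J$, with
\[
t_{c,j}=jK,\qquad w_{c,j}=\frac{KM}{jKM+|P_c|+2\zeta}.
\]
Then $|\nu_{c,j}|=KM/\zeta$ for every type, so the types are equally likely. Since $|P_c|+2\zeta\le2\Pi\le2\zeta K$, we have $(1-2\zeta)/j\le w_{c,j}\le1/j$.

Fix $y$ and $c$, and put $z=K\,b_c\cdot y$. The types with test $c$ contribute at most $\sum_jf(jz)/j\le1$ to $D$: the nonzero terms equal $z$, and there are at most $1/z$ of them. So $D\le|\cC|$, and Lemma~\ref{lem:tests} gives
\begin{align}
\OPT&\ge(1-1/q)(1-2\zeta)\,H_J\,|\cC|&&\text{if the value is }1,\label{eq:yes}\\
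\OPT&\le\big(1+(2\sqrt{q\rho}+3\zeta)H_J\big)\,|\cC|&&\text{if the value is at most }\rho.\label{eq:no}
\end{align}

\paragraph{Part (a).} Use Fact~\ref{fact:lc}(1) and a prime $q\ge3/\varepsilon$. Since $|\cC|\le\poly(N)$, we can take $J=N^d$ with a constant $d$ such that $J\ge|\cC|^{3/\varepsilon}$. Let $\zeta=1/J$. The reduction runs in polynomial time, and $m=J|\cC|$ satisfies $\ln m\le(1+\varepsilon/3)H_J$. As $H_J=O(\log N)$, the bound~\eqref{eq:no} is $(1+o(1))|\cC|$. The quotient of \eqref{eq:yes} and \eqref{eq:no} is at least $(1-o(1))(1-\varepsilon/3)^2\ln m$, which exceeds $(1-\varepsilon)\ln m$ for large $N$.

\paragraph{Part (b).} Use Fact~\ref{fact:lc}(2) with $\rho=10^{-4}$. Take $q=2$, $\zeta=10^{-2}$, and a constant $J$ with $H_J\ge8$. The bounds \eqref{eq:yes} and \eqref{eq:no} differ by at least $(0.43H_J-1)|\cC|\ge2|\cC|$. The parameter $K$ is bounded by a constant because $\Pi\le|\Sigma|$. So is $M$: before padding, $b_c$ is supported on the witnesses of tests whose left endpoint is adjacent to $v$, and both the number of these witnesses and the sizes of their sets are bounded. The unit of revenue is $1/Z$ with $Z=J|\cC|KM/\zeta$. The actual optimal revenues in the two cases thus differ by at least $2\zeta/(JKM)$, which is bounded below by a positive constant. Any smaller constant can serve as $\varepsilon_0$. \qed

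\end{document}
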